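\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{algorithm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ssve}{\textsc{SSVE}}

\title{A Short Proof of the Ghoshal--Louis Bound\\ for Small-Set Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph on $n$ vertices and $\delta\in(0,1/2]$, the $\delta$-Small-Set Vertex Expansion (\ssve) is
\[
\phi^*=\min_{|S|=\delta n}\frac{|\partial S|}{|S|},
\]
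where $\partial S$ consists of the vertices outside $S$ that have a neighbor in $S$. Ghoshal and Louis showed how to find, in time $n^{\mathrm{poly}(1/\delta)}$, a set of size $(1\pm0.01)\delta n$ with vertex expansion
\[
O\Big(\sqrt{\phi^*\log d\,\log(1/\delta)}+\phi^* d\log d\,\log^2(1/\delta)\Big),
\]
where $d$ is the maximum degree. We give a short, self-contained proof of their theorem. The same proof removes a factor $\log(1/\delta)$ from the second term and makes the exponent of the running time independent of $\delta$.

The rounding partitions the vertices by correlated sampling from shifted Gaussians, and then gives each part its own uniformly random threshold. The marginals are correct by construction, and the Gaussian analysis reduces to comparing the volume of an intersection with the volume of a union.
\end{abstract}

\section{Introduction}

Many graph partitioning problems ask for a set of vertices that is weakly attached to the rest of the graph. Edge expansion measures the attachment by counting the edges that leave the set, and vertex expansion measures it by counting the vertices that these edges reach. For a graph $G=(V,E)$ on $n$ vertices and a nonempty set $S\subseteq V$, the \emph{vertex boundary} and the \emph{vertex expansion} of $S$ are
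\[
\partial S=\{v\notin S: v\text{ has a neighbor in }S\},
\qquad
\phi^{\sf V}(S)=\frac{|\partial S|}{|S|}.
\]
In the \textsc{SmallSetVertexExpansion} problem (\ssve) we are also given $\delta\in(0,1/2]$ such that $\delta n$ is an integer, and we want to approximate
\[
\phi^*=\phi^{\sf V}_\delta=\min_{|S|=\delta n}\phi^{\sf V}(S).
\]
Throughout, $d\ge2$ is an upper bound on the degrees of $G$.

Louis and Makarychev~\cite{LM16} showed how to find a set of size $O(\delta n)$ with vertex expansion $\tilde O(1/\delta)\sqrt{\phi^*\log d}$. Ghoshal and Louis~\cite{GL24} replaced the factor $\tilde O(1/\delta)$ by $O(\sqrt{\log(1/\delta)})$, at the price of an additive term linear in $\phi^*$. They also brought the size of the set to within one percent of $\delta n$. Their proof, the only one we know of, goes through a reduction to hypergraphs, a perturbation of the SDP solution, and a detailed study of correlated Gaussians with unequal thresholds. This suggests the following question.
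\[
\triangleright\ \textit{Is there a rounding scheme for which their bound follows from a short calculation?}
\]

\subsection{Our Results}

We give such a scheme. It proves the main theorem of~\cite{GL24} in the following stronger form.

\begin{theorem}\label{thm:main}
There is a randomized algorithm which, given $\delta\in(0,1/2]$ and a graph $G$ of maximum degree at most $d$, outputs a set whose size lies in $[0.99\delta n,1.01\delta n]$. With probability at least $2/3$, this set has vertex expansion
\[
O\Big(\sqrt{\phi^*\log d\,\log(1/\delta)}\Big)+\phi^*\cdot O\big(d\log d\,\log(1/\delta)\big).
\]
The running time is $n^{O(1)}$. All the implied constants are absolute.
\end{theorem}

The success probability can be amplified by repeating the algorithm and keeping the best set. The statement differs from that of~\cite{GL24} in two ways.
\begin{itemize}
\item The second term has $\log(1/\delta)$ in place of $\log^2(1/\delta)$.
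\item A constant number of levels of the Lasserre/SoS hierarchy suffices, in place of $\mathrm{poly}(1/\delta)$ levels. In particular, $\delta$ may tend to zero with $n$. The constant is very large, and we do not optimize it.
\end{itemize}
When $\phi^*$ is small the first term dominates, which gives the following.

\begin{corollary}
If $\phi^*\le 1/(d^2\log d\,\log(1/\delta))$, then a set of size $(1\pm0.01)\delta n$ and vertex expansion $O(\sqrt{\phi^*\log d\,\log(1/\delta)})$ can be found in randomized polynomial time.
\end{corollary}

The proof consists of four short lemmas. Beyond elementary probability, it uses only the fact that semidefinite programs can be solved in polynomial time. We do not treat the lower bounds or the hypergraph variant in~\cite{GL24}.

\subsection{Related Works}

\paragraph{Vertex Expansion.}
Without the size constraint, vertex expansion admits an $O(\sqrt{\log n})$-approximation~\cite{FHL08}. If the optimum is $\phi$, one can also find a set of expansion $O(\sqrt{\phi\log d})$~\cite{LRV13}, or of expansion $O(\sqrt{\phi\log n/\log\log n})$~\cite{Spa26}. The edge inequality $\|u_i-u_j\|^2\le\nu_i+\nu_j$ that we use is the one behind the Cheeger inequalities for reweighted eigenvalues~\cite{OZ22,KLT22}. Charging each edge to its endpoint of larger cost is the orientation idea of Kwok, Lau and Tung~\cite{KLT22}. Our final trimming step plays the role of the removal of the inner boundary in the reductions of~\cite{LRV13,LM16}.

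\paragraph{Small Set Expansion.}
The edge version of the problem was introduced by Raghavendra and Steurer~\cite{RS10}. Raghavendra, Steurer and Tetali~\cite{RST10} obtained the bound $O(\sqrt{\phi\log(1/\delta)})$ for it. Grouping vectors by direction and then thresholding their squared lengths is familiar from orthogonal separators~\cite{CMM06,BFK11,LM16} and from higher-order Cheeger inequalities~\cite{LOT14}.

\paragraph{CSPs with Cardinality Constraints.}
Rounding a hierarchy by conditioning is due to~\cite{BRS11,GS11}. Raghavendra and Tan~\cite{RT12} used it to control the size of the rounded set, and both~\cite{GL24} and this paper follow their plan. We condition on random elements of the unknown set, and not on uniformly random vertices. Barak, Kelner and Steurer~\cite{BKS14} used a conditioning of this kind for nonnegative tensor maximization.

\paragraph{Correlated Sampling and Random Partitions.}
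Our partition is an instance of correlated sampling~\cite{Bro97,KT02,Hol09}. The idea of turning SDP vectors into shifted Gaussian densities and applying correlated sampling comes from the work of Barak, Hardt, Haviv, Rao, Regev and Steurer on unique games~\cite{BHH08}; see also~\cite{RST10}. We count the parts that meet a set by waiting for a sample to fall in an intersection, as in the analysis of ball carving by Czumaj et al.~\cite[Section~5]{CFJ22}. Our contribution is to show that this partition, with one independent threshold per part, controls both the vertex boundary and the size of the set after a constant number of conditionings.

\section{Overview}

This section is informal, and the proofs do not depend on it. The relaxation gives each vertex $i$ a \emph{bias} $\mu_i$, which is its pseudo-probability of lying in the set. It also gives a \emph{cost} $\nu_i$, which is its pseudo-probability of lying in the boundary, and a vector $u_i$ with $\|u_i\|^2=\mu_i$. The biases sum to $\delta n$, and the costs sum to at most $\phi^*\delta n$.

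\subsection{Gaussian Threshold Rounding}

Following~\cite{RT12}, Ghoshal and Louis select vertex $i$ when a Gaussian projection associated with $i$ falls below $\Phi^{-1}(\mu_i)$, where $\Phi$ is the Gaussian CDF. A single Gaussian vector therefore has to produce both the right marginals and the right correlations. The thresholds vary within a neighborhood, and they diverge as $\mu_i$ approaches $0$ or $1$.

Much of the length of their proof comes from these thresholds. The vectors are perturbed to keep the biases away from $0$ and $1$, and the properties of the relaxation are then proved again for the new vectors. The cut probability is bounded through estimates on $\Phi$, with separate cases for biases below, above and on both sides of $1/2$. Concentration of the size is carried over to the rounded variables through mutual information.

\subsection{Our Approach: Partition, then Threshold}

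We use separate randomness for the two tasks. We first partition the vertices using only the directions of the vectors $u_i$. Each part then draws an independent uniform threshold $\tau\in(0,1)$ and selects its vertices with $\mu_i>\tau$. Whatever the partition is, vertex $i$ is selected with probability exactly $\mu_i$. None of the steps listed above is needed, and we ask only two things of the partition.

{\bf Far directions rarely share a part.} Vertices in different parts are selected independently. So only pairs with almost the same direction matter for the variance of the size, and a constant number of conditionings takes care of those.

{\bf Close directions meet few parts.} The relevant neighborhood of a vertex $v$ meets more than $s$ parts with probability at most $\beta_v^s$, where $\mu_v\beta_v^2=O(\nu_v\log d\,\log(1/\delta))$. Each extra part puts $v$ in the boundary with probability at most about $\mu_v$, and there are at most $d$ extra parts. So $v$ contributes about
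\[
\mu_v\beta_v+d\mu_v\beta_v^2
\]
to the boundary. Summed over $v$, these are the two terms of Theorem~\ref{thm:main}. They correspond to the ``nice'' and ``gap'' hyperedges of~\cite{GL24}.

\section{Preliminaries}

Write $k=\delta n$. For a nonzero vector $u$ let $\bar u=u/\|u\|$, and let $\bar 0=0$.

\subsection{Lasserre/SoS Hierarchy}

The indicator vectors $x$ of a $k$-element set and $y$ of its boundary satisfy
\begin{equation}\label{eq:system}
x_i^2=x_i,\qquad y_i^2=y_i,\qquad \sum_{i\in V}x_i=k,\qquad x_i(1-x_j)(1-y_j)=0\ \text{ for all adjacent } i,j.
\end{equation}
A \emph{level-$L$ pseudo-expectation} is a linear functional $\tE$ on polynomials in $x,y$ of degree at most $2L$ such that
\begin{itemize}
\item $\tE[1]=1$, and $\tE[p^2]\ge0$ whenever $\deg p\le L$;
\item $\tE[pq]=0$ whenever $q=0$ is one of the equations in~\eqref{eq:system} and $\deg(pq)\le2L$.
\end{itemize}
Minimizing a linear function of $\tE$ is a semidefinite program of size $n^{O(L)}$~\cite{Las01}. As in~\cite{GL24}, the analysis ignores the numerical error in solving this program and in sampling real random variables.

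Call $x_i$, $1-x_i$, $y_i$ and $1-y_i$ \emph{literals}. A product of at most $L$ literals equals its own square modulo the Boolean equations, so its pseudo-expectation is nonnegative. Given $\tE$, we write
\[
\mu_i=\tE[x_i],\qquad \nu_i=\tE[y_i],\qquad \nu(V)=\sum_{i\in V}\nu_i .
\]
The matrix $(\tE[x_ix_j])_{i,j}$ is positive semidefinite, so there are vectors $u_i\in\R^n$ with $\langle u_i,u_j\rangle=\tE[x_ix_j]$.

\begin{proposition}\label{prop:sos}
Every pseudo-expectation of level at least $3$ satisfies the following.
\begin{itemize}
\item[(i)] $\|u_i\|^2=\mu_i\in[0,1]$ and $\nu_i\ge0$ for all $i$, and $\sum_i\mu_i=k$.
\item[(ii)] $0\le\langle u_i,u_j\rangle\le\mu_i$ for all $i,j$.
\item[(iii)] $|\mu_i-\mu_j|\le\|u_i-u_j\|^2\le\nu_i+\nu_j$ for all adjacent $i,j$.
\end{itemize}
\end{proposition}

\begin{proof}
Items (i) and (ii) follow from~\eqref{eq:system} and the nonnegativity of products of at most two literals. For adjacent $i,j$, the last equation in~\eqref{eq:system} gives
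\[
0\le\tE[x_i(1-x_j)]=\tE[x_i(1-x_j)y_j]=\nu_j-\tE[(1-x_i)y_j]-\tE[x_ix_jy_j]\le\nu_j .
\]
Likewise $0\le\tE[x_j(1-x_i)]\le\nu_i$. The difference of these two quantities is $\mu_i-\mu_j$, and their sum is $\|u_i-u_j\|^2$.
\end{proof}

{\bf Conditioning.} If $\mu_j>0$, define $\tE^j[p]=\tE[x_jp]/\mu_j$. Since $\tE[x_jp^2]=\tE[(x_jp)^2]$, this is a pseudo-expectation of level $L-1$. Let $\mu^j\in\R^V$ be its vector of biases, so that $\mu^j_i=\langle u_i,u_j\rangle/\mu_j$. We measure the correlation in $\tE$ by how far the biases move when we condition on a random element of the set:
\[
\Gamma=\sum_{j:\,\mu_j>0}\frac{\mu_j}{k}\,\|\mu^j-\mu\|^2 .
\]

\section{Approximation Algorithm for \ssve}

Algorithm~\ref{alg:main} uses the parameters
\[
\eps=10^{-7},\qquad R=\eps^{-2},\qquad \lambda=\sqrt{\frac{8}{\eps}\ln\frac1{\eps\delta}}=O\big(\sqrt{\log(1/\delta)}\big).
\]
The symbols $\mu_i$, $\nu_i$, $u_i$ and $\Gamma$ always refer to the current pseudo-expectation.

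\begin{algorithm}[ht]
\caption{Approximation algorithm for \ssve}\label{alg:main}
\begin{enumerate}
\item {\bf Relaxation.} Find a level-$(R+3)$ pseudo-expectation $\tE$ that minimizes $\nu(V)$.

\item {\bf Conditioning.} Pick $t\in\{0,\dots,R-1\}$ uniformly. Repeat $t$ times: pick a vertex $j$ with probability $\mu_j/k$, and replace $\tE$ by $\tE^j$.

\item {\bf Partition.} Let $w_i=\lambda\bar u_i$, let $f_i$ be the density of the Gaussian $N(w_i,I)$ on $\R^n$, and let
\[
B_i=\{(z,h)\in\R^n\times\R:\ 0\le h\le f_i(z)\}
\]
be the region under its graph. Draw independent uniform points from the region under the graph of $\sum_if_i$ until every $B_i$ has been hit. The \emph{label} $\ell(i)$ is the index of the first point that lies in $B_i$.

\item {\bf Thresholding.} For each label $a$, draw an independent uniform $\tau_a\in(0,1)$. Let
\[
T=\{i\in V:\ \tau_{\ell(i)}<\mu_i\}.
\]

\item {\bf Trimming.} Let $H_v$ consist of $v$ and those neighbors $i$ of $v$ with $\nu_i\le\nu_v$. Let
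\[
S=\{v\in V:\ H_v\subseteq T\}.
\]
Output $S$ if $|S|\in[0.99k,1.01k]$. Otherwise output any set of $k$ vertices.
\end{enumerate}
\end{algorithm}

\paragraph{The running time.}
To draw a point in Step~3, pick a uniform vertex $j$, then $z\sim N(w_j,I)$, and then $h$ uniformly from $[0,\sum_if_i(z)]$. The region being sampled has volume $n$ and contains each $B_i$, which has volume $1$. So each vertex is labelled after $n$ points in expectation. Since $R$ is a constant, the algorithm runs in expected time $n^{O(1)}$.

\subsection{Analysis of Algorithm \ref{alg:main}}

We first show that conditioning makes the correlation small and does not change the expected cost.

\begin{lemma}\label{lem:cond}
After Step~2, $\E[\nu(V)]\le\phi^*k$ and $\E[\Gamma]\le\eps^2k$.
\end{lemma}

\begin{proof}
Evaluation at the indicator vectors of an optimal set and its boundary is a pseudo-expectation. Hence $\nu(V)\le\phi^*k$ after Step~1. Let $p$ be any one of the variables. Since $0\le\tE[x_jp]\le\mu_j$, we have $\tE[x_jp]=0$ when $\mu_j=0$, and so
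\[
\sum_{j:\,\mu_j>0}\frac{\mu_j}{k}\,\tE^j[p]=\frac1k\,\tE\Big[p\sum_{j\in V}x_j\Big]=\tE[p].
\]
Thus one conditioning step preserves $\mu$ and $\nu$ in expectation. This proves the first claim. It also shows that one step increases $\|\mu\|^2$ in expectation by exactly the current value of $\Gamma$.

Now run all $R$ steps, and let $\Gamma_s$ be the value of $\Gamma$ after $s$ of them. At all times $0\le\|\mu\|^2\le\sum_i\mu_i=k$, so $\sum_{s=0}^{R-1}\E[\Gamma_s]\le k$. Since $t$ is uniform, $\E[\Gamma_t]\le k/R=\eps^2k$.
\end{proof}

{\bf Proof Map.} In the next three lemmas we fix the pseudo-expectation produced by Step~2, which has level at least $4$. Probabilities are taken over Steps~3 and~4.
\begin{enumerate}
\item Section~\ref{sec:partition} proves the two properties of the partition (Lemma~\ref{lem:partition}).
\item Section~\ref{sec:size} uses the first property to bound the variance of $|T|$ (Lemma~\ref{lem:size}).
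\item Section~\ref{sec:proof} uses the second to bound $|T\setminus S|$ and $|\partial S|$ (Lemma~\ref{lem:boundary}), and then proves Theorem~\ref{thm:main}.
\end{enumerate}

\section{Partitioning with Shifted Gaussians}\label{sec:partition}

The following lemma contains all the Gaussian analysis that we need.

\begin{lemma}\label{lem:partition}
The labels of Step~3 have the following properties.
\begin{itemize}
\item[(a)] For all $i,j\in V$, we have $\Pr[\ell(i)=\ell(j)]\le\exp(-\|w_i-w_j\|^2/8)$.
\item[(b)] Let $H$ be a set of at most $d+1$ vertices and let $v\in H$. Put $r=\max_{i\in H}\|w_i-w_v\|$ and $\beta=4r\sqrt{\ln(2d)}$. Then the number $K$ of distinct labels in $H$ satisfies $\Pr[K>s]\le\beta^s$ for every integer $s\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Item (a).} The two labels agree exactly when the first point in $B_i\cup B_j$ lies in $B_i\cap B_j$. This has probability
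\[
\frac{\vol(B_i\cap B_j)}{\vol(B_i\cup B_j)}\le\int\min(f_i,f_j)\le\int\sqrt{f_if_j}=e^{-\|w_i-w_j\|^2/8},
\]
where the last equality follows by completing the square.

{\bf Item (b).} If $r=0$ then $K=1$, so we may assume $0<\beta<1$. Let $B_\cup$ and $B_\cap$ be the union and the intersection of the regions $B_i$ for $i\in H$. Only points in $B_\cup$ can label a vertex of $H$, and these points are independent and uniform in $B_\cup$. Once one of them lies in $B_\cap$, all of $H$ has been labelled. So $K>s$ forces the first $s$ of them to miss $B_\cap$, and it suffices to prove
\begin{equation}\label{eq:ratio}
\vol(B_\cap)/\vol(B_\cup)\ge1-\beta .
\end{equation}
Let $g\sim N(0,I)$, and put $b_i=w_i-w_v$ and $M=r^2/2+\max_{i\in H\setminus\{v\}}|\langle g,b_i\rangle|$. For every $i\in H$,
\[
\frac{f_i(w_v+g)}{f_v(w_v+g)}=e^{\langle g,b_i\rangle-\|b_i\|^2/2}\in[e^{-M},e^{M}].
\]
Since $w_v+g$ has density $f_v$, this gives
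\[
\vol(B_\cup)=\int\max_{i\in H}f_i\le\E[e^M],
\qquad
\vol(B_\cap)=\int\min_{i\in H}f_i\ge\E[e^{-M}]\ge\frac1{\E[e^M]} .
\]
To bound $\E[e^M]$, take $q=\sqrt{\ln(2d)}/r=4\ln(2d)/\beta$, and note that $q>1$. By Jensen's inequality,
\[
\E[e^M]^q\le\E[e^{qM}]
\le e^{qr^2/2}\sum_{i\in H\setminus\{v\}}\E\big[e^{q\langle g,b_i\rangle}+e^{-q\langle g,b_i\rangle}\big]
\le 2d\,e^{(q+q^2)r^2/2}\le 2d\,e^{q^2r^2}=(2d)^2 .
\]
Hence $\E[e^M]\le(2d)^{2/q}=e^{\beta/2}$, and the ratio in~\eqref{eq:ratio} is at least $e^{-\beta}\ge1-\beta$.
\end{proof}

\section{Concentration of the Size}\label{sec:size}

For every fixed labelling, vertex $i$ lies in $T$ with probability exactly $\mu_i$. In particular, $\E|T|=k$.

\begin{lemma}\label{lem:size}
$\E\big[(|T|-k)^2\big]\le5\eps k^2+k\Gamma/\eps$.
\end{lemma}

\begin{proof}
Vertices of bias zero never lie in $T$, so we omit them from all sums. Let $P_{ij}=\Pr[\ell(i)=\ell(j)]$. Given the labels, $i$ and $j$ both lie in $T$ with probability $\mu_i\mu_j$ if their labels differ, and with probability at most $\mu_j$ otherwise. Therefore
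\begin{equation}\label{eq:var}
\E\big[(|T|-k)^2\big]=\sum_{i,j}\big(\Pr[i,j\in T]-\mu_i\mu_j\big)\le\sum_j\mu_j\sum_iP_{ij}(1-\mu_i).
\end{equation}
Fix $j$. Call $i$ \emph{far} if $\mu^j_i\le1-\eps$, and \emph{near} otherwise.

Suppose $i$ is far, and let $\rho=\langle\bar u_i,\bar u_j\rangle$. By Proposition~\ref{prop:sos}(ii), $\rho^2=\langle u_i,u_j\rangle^2/(\mu_i\mu_j)\le\mu^j_i$. Hence
\[
\|\bar u_i-\bar u_j\|^2=2-2\rho\ge1-\rho^2\ge\eps,
\]
and Lemma~\ref{lem:partition}(a) gives $P_{ij}\le e^{-\lambda^2\eps/8}=\eps\delta$. So the far vertices contribute at most $\eps\delta n=\eps k$ to the inner sum in~\eqref{eq:var}.

Since $\sum_i\mu^j_i=k$, there are at most $2k$ near vertices. Each of them satisfies
\[
1-\mu_i\le\eps+(\mu^j_i-\mu_i)\le2\eps+(\mu^j_i-\mu_i)^2/\eps .
\]
Altogether the inner sum is at most $5\eps k+\|\mu^j-\mu\|^2/\eps$. Multiplying by $\mu_j$ and summing over $j$ proves the lemma.
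\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to bound the boundary of $S$ and the number of vertices lost in trimming. Let
\[
A=128\lambda^2\ln(2d)=O\big(\log d\,\log(1/\delta)\big).
\]

\begin{lemma}\label{lem:boundary}
We have
\[
\E|T\setminus S|\le\sqrt{Ak\,\nu(V)}+2\nu(V)
\qquad\text{and}\qquad
\E|\partial S|\le2\sqrt{Ak\,\nu(V)}+2dA\,\nu(V).
\]
\end{lemma}

\begin{proof}
Let $U=\{v:H_v\cap T\ne\emptyset\}$, so that $S\subseteq T\subseteq U$. If $v$ and $v'$ are adjacent, then an endpoint of smaller or equal cost lies in both $H_v$ and $H_{v'}$. Hence $v\in S$ implies $v'\in U$, and so $\partial S\subseteq U\setminus S$.

Fix $v$. For $i\in H_v$, Proposition~\ref{prop:sos}(iii) gives $|\mu_i-\mu_v|\le\|u_i-u_v\|^2\le2\nu_v$. The identity
\[
\|u_v\|(\bar u_i-\bar u_v)=(u_i-u_v)+(\|u_v\|-\|u_i\|)\bar u_i
\]
then gives $\mu_v\|\bar u_i-\bar u_v\|^2\le4\|u_i-u_v\|^2\le8\nu_v$. Let $K_v$ and $\beta_v$ be the quantities of Lemma~\ref{lem:partition}(b) for the set $H_v$ and the vertex $v$. We have shown that $\mu_v\beta_v^2\le A\nu_v$. Summing over $v$ and using Cauchy--Schwarz,
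\begin{equation}\label{eq:beta}
\sum_v\mu_v\beta_v^2\le A\,\nu(V),
\qquad
\sum_v\mu_v\beta_v\le\sqrt{Ak\,\nu(V)} .
\end{equation}

If $K_v=1$ and $\tau_{\ell(v)}<\mu_v-2\nu_v$, then $v\in S$. Since $\Pr[K_v>1]\le\beta_v$,
\begin{equation}\label{eq:inner}
\Pr[v\in S]\ge\Pr[K_v=1]\,(\mu_v-2\nu_v)\ge\mu_v-\mu_v\beta_v-2\nu_v .
\end{equation}
If $v\in U$, then one of the $K_v$ thresholds used in $H_v$ is below $\mu_v+2\nu_v$. Since $K_v\le d+1$, we have $\E[K_v]\le1+\Pr[K_v>1]+d\Pr[K_v>2]\le1+\beta_v+d\beta_v^2$. By a union bound,
\begin{equation}\label{eq:outer}
\Pr[v\in U]\le\E[K_v]\,(\mu_v+2\nu_v)\le\mu_v+\mu_v\beta_v+d\mu_v\beta_v^2+2(d+1)\nu_v .
\end{equation}
Summing~\eqref{eq:inner} and~\eqref{eq:outer} over $v$ and applying~\eqref{eq:beta}, we get
\[
\E|S|\ge k-\sqrt{Ak\,\nu(V)}-2\nu(V),
\qquad
\E|U|\le k+\sqrt{Ak\,\nu(V)}+(dA+2d+2)\,\nu(V).
\]
The lemma follows because $\E|T|=k$, $|\partial S|\le|U|-|S|$ and $2d+4\le dA$.
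\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output always has size in $[0.99k,1.01k]$. We show that its vertex expansion is $O(\sqrt{A\phi^*}+dA\phi^*)$, which is the claimed bound. Every nonempty set has vertex expansion at most $d$, so this is immediate if $A\phi^*>10^{-8}$. Assume therefore that $A\phi^*\le10^{-8}$.

Average Lemmas~\ref{lem:size} and~\ref{lem:boundary} over Step~2. By Lemma~\ref{lem:cond} and the concavity of the square root,
\begin{align*}
\E\big[(|T|-k)^2\big]&\le6\eps k^2,\\
\E|T\setminus S|&\le\big(\sqrt{A\phi^*}+2\phi^*\big)k\le0.0002k,\\
\E|\partial S|&\le2\big(\sqrt{A\phi^*}+dA\phi^*\big)k .
\end{align*}
By Markov's inequality, with probability at least $0.7$ all three random variables are at most ten times these bounds. In that case $\big||T|-k\big|\le\sqrt{60\eps}\,k\le0.003k$ and $|T\setminus S|\le0.002k$. So $|S|\in[0.995k,1.003k]$, the algorithm outputs $S$, and
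\[
\phi^{\sf V}(S)\le21\big(\sqrt{A\phi^*}+dA\phi^*\big).
\]
Finally, Step~3 draws at most $n^2$ points in expectation. If we stop it after $100n^2$ points and then output any $k$ vertices, the running time is $n^{O(1)}$ in the worst case. The success probability is still at least $0.69$.
\end{proof}

\end{document}
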